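\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\nf}{\operatorname{nf}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Biautomatic Structures for Small Overlap Monoids]{Small Overlap Monoids: Biautomatic Structures and Rewriting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every monoid or semigroup with a finite $C(4)$ presentation is
biautomatic, answering a question of Weiss. We then turn to the weaker
condition $C(3)$. A $C(3)$ monoid which is cancellative on at least one side
has a finite Garside family, and hence a finite complete rewriting system and a
word problem solvable in quadratic time. It is automatic if it is right
cancellative, and biautomatic if it is cancellative; this answers a question of
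Duncan and Gilman. Finally, we give a presentation with three relations which
satisfies $C(n)$ for every $n$, but whose monoid has no finite complete
rewriting system over any generating set.
\end{abstract}

\section{Introduction}

The small overlap conditions $C(n)$ were introduced by Remmers
\cite{Remmers71,Remmers80} as a version of small cancellation theory for
semigroups. He showed that under $C(3)$ each element is represented by finitely
many words, so that the word problem can be solved by a search which may take
exponential time. Much more is known under $C(4)$, a condition satisfied by
almost all finite presentations \cite{K_generic}. Kambites \cite{K1,K2} proved
that the word problem is then solvable in linear time and is a rational
relation, and deduced that the monoid is asynchronous automatic. Mitchell and
Tsalakou \cite{Mitchell} have since given a practical algorithm for normal
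forms in this case.

For groups, Gersten and Short \cite{Gersten90} obtained \textit{synchronous}
automatic structures from small cancellation conditions. Two questions ask for
the same conclusion for semigroups. Duncan and Gilman \cite{Duncan04} asked
whether the condition $K_3^2$ implies automaticity; this condition requires
$C(3)$, and that the two sides of each relation begin with different letters
and end with different letters. Weiss \cite{Weiss} gave a positive answer when,
in addition, the two sides of each relation need at least seven pieces between
them. He asked in turn whether $C(4)$ by itself implies automaticity
\cite[Question~2]{Weiss}.

We answer both questions positively, and in both cases the structure we obtain
is biautomatic. For $C(3)$ presentations, half of the extra hypothesis in
$K_3^2$ already makes the monoid tractable. If the two sides of each relation
begin with different letters, or if they always end with different letters,
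then there is a finite complete rewriting system and the word problem is
solvable in quadratic time. These monoids lie beyond the reach of the methods
of \cite{K2}. For example, in $\langle a,b,c \mid abc = cba \rangle$ the
elements $ab$ and $cb$ generate a free commutative monoid of rank two, so the
word problem is not rational. We also show that the hypothesis on first or last
letters cannot be dropped from the result on rewriting systems, even if $C(3)$
is strengthened to $C(n)$ for all $n$. We prove nothing about monoids which
satisfy only $C(3)$ and are cancellative on neither side.

Several of our tools come from earlier work. Like Weiss, we enlarge the
generating set by factors of relation words. The marked words of
Section~\ref{sec_c4} are a two-sided relative of the clean overlap prefixes of
\cite{K1}. The induction in Lemma~\ref{lem_cancel} follows the pattern of
Adian's proof of cancellativity \cite{Adian66}, and the passage from a Garside
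family to normal forms is standard \cite{Garside}. What is new in the $C(3)$
case is the existence of a finite Garside family and the control of
multiplication on the other side.

Section~\ref{sec_prelim} fixes notation and states the results which we quote.
Section~\ref{sec_c4} treats $C(4)$ monoids. Section~\ref{sec_c3} constructs
normal forms for $C(3)$ monoids which are cancellative on one side, and
Section~\ref{sec_canc} shows that these give a biautomatic structure in the
cancellative case. Section~\ref{sec_example} contains the example with no
finite complete rewriting system, and Section~\ref{sec_consequences} collects
some corollaries.

\section{Preliminaries}\label{sec_prelim}

Throughout, $M$ is the monoid given by a finite presentation with generating
set $A$. We write $\epsilon$ for the empty word, and $u \equiv v$ if the words
$u$ and $v$ represent the same element of $M$. A \textit{derivation} is a
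sequence of steps, each replacing one side of a relation by the other. When
elements of $M$ appear in a formula, any words in that formula stand for the
elements they represent.

The sides of the relations are called \textit{relation words}. A
\textit{piece} is a word which is empty or has two different occurrences as a
factor of the sides of the relations. The presentation satisfies $C(n)$ if no
relation word is a product of fewer than $n$ pieces. All our presentations
satisfy $C(3)$. In particular a relation word $R$ is a side of just one
relation, and we denote the other side by $\ol{R}$. The following facts are
immediate from the definitions.
\begin{itemize}
\item[(P1)] A factor of a piece is a piece. A factor of a relation word which
is not a piece occurs at just one position in just one relation word.
\item[(P2)] A prefix of a relation word is a piece if it also occurs in some
relation word other than at the beginning. Dually, a suffix of a relation word
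is a piece if it also occurs in some relation word other than at the end.
\item[(P3)] No relation word is a proper factor of a relation word, or a factor
of a product of two pieces. If $pr$ is a relation word and $p$ is a piece, then
$r$ is not a piece.
\end{itemize}
We write $B$ for the set consisting of the letters of $A$ and the non-empty
factors of relation words.

A \textit{rational relation} is a set of pairs of words accepted by a finite
transducer. Rational relations are closed under reversal, composition, inverse
images under morphisms, and intersection with products of regular languages
\cite{Berstel79}. We shall use the following known results.

\begin{theorem}\label{thm_known}
\begin{itemize}
\item[(i)] \textup{(Remmers \cite{Remmers71}; see \cite[Chapter~5]{Higgins92}.)}
If the presentation satisfies $C(3)$, then every $\equiv$-class is finite.
\item[(ii)] \textup{(Kambites \cite[Theorem~2 and Corollary~3]{K2}.)} If the
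presentation satisfies $C(4)$, then $\equiv$ is a rational relation. For any
total order on $A$, the words which are lexicographically least in their
classes form a regular language.
\end{itemize}
\end{theorem}

Let $\Sigma$ be a finite alphabet with a surjective morphism
$\Sigma^* \to M$, and let $L \subseteq \Sigma^*$ be a regular language which
maps onto $M$. We call $L$ a \textit{cross-section} if it maps bijectively. For
$x \in \Sigma \cup \{\epsilon\}$ put
\begin{align*}
L_x &= \{ (u,v) \in L \times L \mid ux \text{ and } v \text{ are equal in } M \}, \\
{}_xL &= \{ (u,v) \in L \times L \mid xu \text{ and } v \text{ are equal in } M \}.
\end{align*}
A relation is \textit{right} [\textit{left}] \textit{synchronous} if it is
accepted by a finite automaton which reads both words at the same speed, the
shorter having been padded on the right [left]. The monoid is
\textit{automatic} \cite{Campbell01} if $\Sigma$ and $L$ can be chosen so that
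every $L_x$ is right synchronous. It is \textit{biautomatic} if they can be
chosen so that every $L_x$ and every ${}_xL$ is both right and left
synchronous. This is the strongest of the notions of biautomaticity compared in
\cite{Hoffmann05}.

We call a relation \textit{balanced} if it is rational and the difference
$|u| - |v|$ takes only finitely many values on its pairs $(u,v)$.

\begin{proposition}\label{prop_balanced}
Let $L \subseteq \Sigma^*$ be a regular cross-section for $M$, and let
$\Sigma_0 \subseteq \Sigma$ generate $M$. If $L_x$ is balanced for each
$x \in \Sigma_0$, then $M$ is automatic. If ${}_xL$ is also balanced for each
$x \in \Sigma_0$, then $M$ is biautomatic.
\end{proposition}
\begin{proof}
Frougny and Sakarovitch \cite{Frougny93} proved that a balanced relation is
right synchronous. Applying this to the reversed relation shows that it is also
left synchronous. Each $L_x$ is the identity relation on $L$ or a composite of
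relations $L_y$ with $y \in \Sigma_0$, and composites of balanced relations are
balanced. The same applies to ${}_xL$.
\end{proof}

Finally, a \textit{finite complete rewriting system} for $M$ is a finite
presentation of $M$, over any alphabet, whose relations are oriented as rules
so that there is no infinite sequence of rule applications, and so that each
element is represented by exactly one \textit{irreducible} word (one to which
no rule applies).

\section{Biautomatic Structures for $C(4)$ Monoids}\label{sec_c4}

In this section the presentation satisfies $C(4)$. Following \cite{K1}, we
write each relation word as $R = XYZ$, where $X$ is its longest prefix which is
a piece and $Z$ is its longest suffix which is a piece. The \textit{middle
word} $Y$ is not a piece.

By Theorem~\ref{thm_known}, we already have a regular cross-section whose
multiplication relations are rational. They need not be balanced, since
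multiplying by one letter can cause arbitrarily many relations to be applied,
each changing the length. We shall remove this difficulty by measuring words
differently. Let $\tau(w)$ be the least number of words of $B$ whose product is
the word $w$. Since $B$ is closed under taking non-empty factors,
\begin{equation}\label{eq_tau}
\tau(u) + \tau(v) - 1 \ \leq \ \tau(uv) \ \leq \ \tau(u) + \tau(v).
\end{equation}

A \textit{marked word} is a word together with a factorisation
$$c_0 \, Y_1 \, c_1 \, Y_2 \cdots Y_n \, c_n \qquad (n \geq 0)$$
of the following kind. Each \textit{mark} $Y_i$ is the middle word of a
relation word $R_i = X_i Y_i Z_i$. With the convention that
$Z_0 = X_{n+1} = \epsilon$, each \textit{gap} $c_i$ has one of the forms
\begin{itemize}
\item[(G1)] $Z_i \, e \, X_{i+1}$, for some word $e$;
\item[(G2)] $Z' X_{i+1}$, where $Z'$ is a proper prefix of $Z_i$;
\item[(G3)] $Z_i X'$, where $X'$ is a proper suffix of $X_{i+1}$;
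\end{itemize}
and the outer gaps $c_0$ and $c_n$ have the form (G1). A gap of the form (G1)
is \textit{open}, with \textit{core} $e$. The other gaps are \textit{tight};
they are the ones shorter than $Z_i X_{i+1}$. Every word can be marked with
$n = 0$.

\begin{lemma}\label{lem_marks}
The following hold in any marked word.
\begin{itemize}
\item[(i)] An occurrence of a word of $B$ which contains one mark meets no
other mark.
\item[(ii)] An occurrence of a relation word which meets the mark $Y_i$ is an
occurrence of $R_i$ with that mark as its middle word.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose the occurrence contains $Y_i$. By (P1), the part of it to the right
of $Y_i$ is a prefix of $Z_i$. If it meets $Y_{i+1}$, then $c_i y$ is a prefix
of $Z_i$, where $y$ is the first letter of $Y_{i+1}$. Then $c_i$ is shorter
than $Z_i$, so it has the form (G2). Hence $X_{i+1} y$ is a factor of the piece
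$Z_i$, contrary to the maximality of $X_{i+1}$. By symmetry the occurrence does
not meet $Y_{i-1}$.

(ii) Let $E$ be the occurrence. If $E$ contains $Y_i$, the claim follows from
(P1). Suppose it does not. By (i) it contains no mark. By symmetry we may
assume that $E$ begins inside $Y_i$ but after its first letter. Let $y$ be the
non-empty suffix of $Y_i$ which begins where $E$ does.

Suppose first that $c_i$ has the form (G1) or (G3). Then one of $E$ and $yZ_i$
is a prefix of the other. By (P3), $E$ is not a prefix of $yZ_i$. If $yZ_i$
were a prefix of $E$, it would be a piece by (P2), contrary to the maximality
of $Z_i$.

Suppose now that $c_i$ has the form (G2). Then $E$ is a prefix of
$y Z' X_{i+1} Y_{i+1}$, and by (P3) it is not a prefix of $yZ'$. So
$E = (yZ')f$ for some prefix $f$ of $R_{i+1}$. Both $yZ'$ and $f$ are pieces by
(P2), which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem_step}
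Let $E$ be an occurrence of a relation word in a marked word.
\begin{itemize}
\item[(i)] If $E$ meets no mark, then its middle word can be added as a further
mark.
\item[(ii)] If $E$ meets a mark, then replacing $E$ by $\ol{E}$, and that mark
by the middle word of $\ol{E}$, gives a marked word. Tight gaps remain tight,
and open gaps remain open with the same cores.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The occurrence $E = XYZ$ lies in a gap $c_i$. A tight gap is a product of
two pieces, so $c_i$ is open by (P3). The overlap of $E$ with the prefix $Z_i$
of $c_i$ is a piece and a prefix of $E$, so it lies within $X$. Similarly its
overlap with the suffix $X_{i+1}$ lies within $Z$. Thus $Y$ lies in the core.
The new gap to the left of $Y$ begins with $Z_i$ and ends with $X$, so it has
the form (G1) or (G3), and it has the form (G1) if $i=0$. The new gap to the
right is dealt with symmetrically.

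(ii) By Lemma~\ref{lem_marks}, $E = R_i$ for some $i$, and $E$ meets no mark
other than $Y_i$. So $c_i$ begins with $Z_i$. If $c_i$ is tight, it can
therefore be written in the form (G3), even if it was given in the form (G2).
Replacing $Z_i$ by the corresponding suffix of $\ol{R_i}$ preserves the forms
(G1) and (G3), and does not change a core. The gap $c_{i-1}$ is dealt with
symmetrically, and the other gaps are unaffected.
\end{proof}

A \textit{chain} is a marked word with at least one mark, in which the outer
gaps have empty cores and all other gaps are tight.

\begin{lemma}\label{lem_chain}
If $w$ is a chain with $n$ marks, then $\tau(w) = n$.
\end{lemma}
\begin{proof}
A tight gap $c_i$ is a prefix of $Z_i$ followed by a suffix of $X_{i+1}$. So
$w$ is a product of factors of $R_1, \dots, R_n$, and $\tau(w) \leq n$.

Conversely, take any factorisation of $w$ into words of $B$. Let each factor
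pay $1$ to each mark which it contains, and $1/2$ to each mark which it meets
but does not contain. Every mark receives at least $1$. A factor which contains
a mark meets no other, by Lemma~\ref{lem_marks}, and a factor which contains no
mark meets at most two. So every factor pays at most $1$, and there are at
least $n$ factors.
\end{proof}

\begin{proposition}\label{prop_chains}
If $u \equiv v$, then for some $k \geq 0$ there are factorisations
$$u = e_0 u_1 e_1 \cdots u_k e_k \quad \text{and} \quad v = e_0 v_1 e_1 \cdots v_k e_k$$
in which $u_j$ and $v_j$ are non-empty, $u_j \equiv v_j$ and
$\tau(u_j) = \tau(v_j)$ for each $j$.
\end{proposition}
\begin{proof}
The class of $u$ is finite, so we may choose a marked word $w$ in it with as
many marks as possible. Cutting $w$ at the ends of the cores gives
$w = e_0 w_1 e_1 \cdots w_k e_k$, where the $e_j$ are the cores and the $w_j$
are chains.

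By Lemma~\ref{lem_step}(i), every occurrence of a relation word in $w$ meets a
mark. By Lemma~\ref{lem_marks} it lies within one of the chains. By
Lemma~\ref{lem_step}(ii), applying the relation replaces this chain by an
equivalent chain with the same number of marks. The resulting marked word again
has as many marks as possible, so the argument can be repeated along
derivations from $w$ to $u$ and to $v$. Now apply Lemma~\ref{lem_chain}.
\end{proof}

\begin{theorem}\label{thm_c4}
Every monoid with a finite $C(4)$ presentation is biautomatic.
\end{theorem}
\begin{proof}
Order $A$, and let $N$ be the regular language of words which are
lexicographically least in their classes. No word is equivalent to a proper
prefix of itself, since $y \equiv yz$ implies $y \equiv yz^i$ for all $i$,
whereas classes are finite. So two distinct equivalent words differ at some
position, and replacing a factor of a word by a smaller equivalent one makes
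the word smaller. Hence $N$ is closed under taking factors.

Suppose $u, v \in N$, $a \in A$ and $ua \equiv v$. Apply
Proposition~\ref{prop_chains} to $ua$ and $v$. Whenever $u_j$ lies within $u$,
the words $u_j$ and $v_j$ are equivalent members of $N$, and so are equal. This
happens for every $j$, except for $j = k$ when $e_k = \epsilon$. Therefore
either $ua = v$, or $ua = w u_k$ and $v = w v_k$ for some word $w$. By
\eqref{eq_tau} we have $|\tau(ua) - \tau(v)| \leq 1$, and hence
\begin{equation}\label{eq_two}
|\tau(u) - \tau(v)| \leq 2.
\end{equation}
If instead $au \equiv v$, the same argument, with $j = 1$ as the only possible
exception, again gives \eqref{eq_two}.

Now regard $B$ as an alphabet, with the natural morphism $h : B^* \to A^*$.
Each word $w \in A^*$ has a unique \textit{greedy} factorisation, obtained by
repeatedly removing the longest prefix which lies in $B$. It has exactly
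$\tau(w)$ factors: since $B$ is closed under non-empty suffixes, induction
shows that its first $i$ factors reach at least as far as the first $i$ factors
of any other factorisation. A word $b_1 \cdots b_n \in B^*$ is greedy precisely
when, for each $i < n$, the word $b_i$ followed by the first letter of
$b_{i+1}$ is not in $B$. So the greedy words in $h^{-1}(N)$ form a regular
cross-section $L$.

For $a \in A$, the relations $L_a$ and ${}_aL$ are rational, by
Theorem~\ref{thm_known}(ii) and the closure properties of rational relations.
They are balanced by \eqref{eq_two}, and Proposition~\ref{prop_balanced}
completes the proof.
\end{proof}

\section{Normal Forms in $C(3)$ Monoids}\label{sec_c3}

From now on we assume only $C(3)$. If some relation has the form $xU = xV$ with
$x \in A$, then $M$ is not left cancellative, because $U$ and $V$ are distinct
and contain no relation words. In this section we assume that \textit{the two
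sides of each relation begin with different letters}. The first lemma shows,
among other things, that this condition is equivalent to left cancellativity.
Write $u \equiv_n v$ if there is a derivation from $u$ to $v$ with at most $n$
steps.

\begin{lemma}\label{lem_cancel}
The following hold for all $n \geq 0$, all $x,y \in A$ and all words $u,v$.
\begin{itemize}
\item[(a$_n$)] If $xu \equiv_n xv$, then $u \equiv_n v$.
\item[(b$_n$)] If $xu \equiv_n yv$ and $x \neq y$, then $n \geq 1$ and there are
a word $w$ and a relation word $R$ such that $R$ begins with $x$, $\ol{R}$
begins with $y$, $xu \equiv_{n-1} Rw$ and $yv \equiv_{n-1} \ol{R}w$.
\item[(c$_n$)] Let $r$ be a suffix of a relation word which is not a piece, and
let $R$ be a relation word with the same first letter as $r$. If
$ru \equiv_n Rv$, then $r = R$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume all three statements for values less than $n$. Consider a shortest
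derivation from $xu$ to $yv$, of length at most $n$, where possibly $x = y$.
Call a step \textit{initial} if it rewrites a prefix. The initial steps are
exactly those which change the first letter.

Suppose there are two initial steps. Then the derivation has a section
$$R w \ \to \ \ol{R} w \ \to \cdots \to \ D w' \ \to \ \ol{D} w'$$
in which the $m \leq n-2$ middle steps are not initial. By (c$_m$) we have
$D = \ol{R}$, and repeated use of (a$_m$) gives $w \equiv_m w'$. Thus
$Rw \equiv_m Rw' = \ol{D}w'$, and the derivation can be shortened. So there is
at most one initial step. There is none if $x = y$, and exactly one if
$x \neq y$. This proves (a$_n$) and (b$_n$).

For (c$_n$), suppose $r \neq R$. By (P1), $r$ is not a prefix of $R$, and by
(P3), $R$ is not a prefix of $r$. So $r = p r_1$ and $R = p R_1$, where
$p \neq \epsilon$ and the words $r_1$ and $R_1$ begin with different letters.
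The word $p$ is a piece, as it occurs followed by two different letters, and so
$R_1$ is not a piece. By (a$_n$) we have $R_1 v \equiv_n r_1 u$. By (b$_n$)
there are a word $w$ and a relation word $D$, with the same first letter as
$R_1$, such that $R_1 v \equiv_{n-1} Dw$. Now (c$_{n-1}$) gives $D = R_1$,
contrary to (P3).
\end{proof}

For $g, h \in M$ we write $g \preceq h$, and say that $g$ \textit{divides} $h$,
if $h \in gM$. In this case $g^{-1}h$ denotes the unique element with
$g(g^{-1}h) = h$. Since $M$ is left cancellative and only the empty word
represents $1$, the relation $\preceq$ is a partial order. The \textit{first
letters} of $g$ are the letters of $A$ which divide it. We say that $g$ is
\textit{split} if some relation word divides it.

\begin{lemma}\label{lem_split}
Let $g \in M$.
\begin{itemize}
\item[(i)] If $g \neq 1$ is not split, then it has exactly one first letter. If
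a relation word $R$ divides $g$, then the first letters of $g$ are those of $R$
and $\ol{R}$, and no relation word other than these two divides $g$.
\item[(ii)] If $r \preceq g$, where $r$ is a proper suffix of a relation word
and is not a piece, then $g$ is not split.
\item[(iii)] If a relation word $R$ divides $g$, then every word of $B$ which
divides $g$ is a prefix of $R$ or of $\ol{R}$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the three parts of Lemma~\ref{lem_cancel}.

(i) By (b), any two first letters of $g$ begin the two sides of a relation,
each of which divides $g$. By (c), two relation words which divide $g$ and have
the same first letter are equal. The claims follow.

(ii) If $g$ were split, then by (i) some relation word dividing $g$ would have
the same first letter as $r$. It would equal $r$ by (c), contrary to (P3).

(iii) Let $f \in B$ divide $g$. By (i) we may assume that $f$ and $R$ have the
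same first letter. Suppose $f$ is not a prefix of $R$. Then, using (P3),
$f = p f_1$ and $R = p R_1$, where $p$ is a non-empty piece and $f_1$ and $R_1$
begin with different letters. So $p^{-1}g$ has two first letters, and is split.
But it is divisible by $R_1$, which is not a piece, and this contradicts (ii).
\end{proof}

Let $S$ be the finite set of elements of $M$ represented by the empty word, the
words of $B$, and the words $pR$ with $p$ a piece and $R$ a relation word. In
the terminology of \cite{Garside}, the next result says that $S$ is a Garside
family.

\begin{proposition}\label{prop_garside}
\begin{itemize}
\item[(i)] If $g,h \in M$ and $gh \in S$, then $h \in S$.
\item[(ii)] For each $g \in M$, the elements of $S$ which divide $g$ have a
greatest member $H(g)$ with respect to $\preceq$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) A word of $B$ which is not a relation word is alone in its class. A
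relation word occurring in $pR$, other than the final $R$, would be a proper
factor of $R$, a factor of $p$, or by (P2) a product of two pieces. So there is
none, and the class of $pR$ is $\{pR, p\ol{R}\}$. Every suffix of each of these
words represents an element of $S$.

(ii) Starting from $g$, remove the unique first letter for as long as the
remaining element is neither $1$ nor split. Every word representing $g$ begins
with the letters removed, so the process stops. We obtain $g = \pi k$, where
$\pi$ is a word and $k$ is $1$ or split. Every word which divides $g$ is a
prefix of $\pi$ or has $\pi$ as a prefix.

We claim that if $pR \preceq g$, with $p$ a piece and $R$ a relation word, then
$p = \pi$. Since $p^{-1}g$ is split, $p$ is not a proper prefix of $\pi$. So
$p = \pi p'$ with $p' \preceq k$. Suppose $p' \neq \epsilon$. Then $k$ is
split, and by Lemma~\ref{lem_split}(iii) it is divisible by a relation word
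$p' r$. The word $r$ is not a piece and divides $p^{-1}g$. This contradicts
Lemma~\ref{lem_split}(ii), and proves the claim.

Suppose first that $\pi$ is a piece and that a relation word $D$ divides $k$.
Then $\pi D \in S$ divides $g$. By the claim and Lemma~\ref{lem_split}(i), any
word $pR$ dividing $g$ is $\pi D$ or $\pi\ol{D}$. By
Lemma~\ref{lem_split}(iii), any word of $B$ dividing $g$ is a prefix of one of
these two words. So we may take $H(g) = \pi D$.

Otherwise $k = 1$ or $\pi$ is not a piece, and by the claim no word $pR$
divides $g$. If $k = 1$, the words which divide $g$ are the prefixes of $\pi$.
If $\pi$ is not a piece, then by (P1), of any two words of $B$ which begin with
$\pi$, one is a prefix of the other. In both cases the words of
$B \cup \{\epsilon\}$ which divide $g$ are totally ordered by the prefix
relation, and the longest represents $H(g)$.
\end{proof}

We now derive normal forms in the usual way for Garside families, including the
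short proofs for completeness. Put $\Sigma = S \setminus \{1\}$. Given
$g \in M$, define
$$g^{[0]} = 1, \qquad s_i = H\bigl( (g^{[i-1]})^{-1} g \bigr), \qquad g^{[i]} = g^{[i-1]} s_i .$$
We call $s_1, s_2, \dots$ the \textit{sequence of} $g$. We have $H(k) \neq 1$
whenever $k \neq 1$, and the words representing $g$ have bounded length. So
$g^{[i]} = g$ for all large $i$, and the terms other than $1$ form a word
$\nf(g) \in \Sigma^*$ representing $g$. Let $L$ be the set of these words.

\begin{lemma}\label{lem_nf}
Let $s \in S$ and $g, h \in M$.
\begin{itemize}
\item[(i)] $H(sg) = H(sH(g))$.
\item[(ii)] A word $s_1 \cdots s_n \in \Sigma^*$ lies in $L$ if and only if
$H(s_i s_{i+1}) = s_i$ for all $i < n$.
\item[(iii)] Let $s_1, s_2, \dots$ be the sequence of $g$. Put $r_0 = s$, and
define $s_i'$ and $r_i$ by
$$s_i' = H(r_{i-1}s_i), \qquad s_i' r_i = r_{i-1} s_i .$$
Then every $r_i$ lies in $S$, and $s_1', s_2', \dots$ is the sequence of $sg$.
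\item[(iv)] $(hg)^{[i]} \preceq h g^{[i]}$ for all $i$.
\item[(v)] Any product of $i$ elements of $S$ which divides $g$ also divides
$g^{[i]}$. In particular, $g \preceq h$ implies $g^{[i]} \preceq h^{[i]}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $s \preceq H(sg)$, we have $H(sg) = sy$ for some $y \preceq g$. By
Proposition~\ref{prop_garside}(i), $y \in S$, so $y \preceq H(g)$. Thus
$H(sg) \preceq sH(g) \preceq sg$, and the claim follows.

(ii) The word lies in $L$ exactly when $H(s_i \cdots s_n) = s_i$ for all $i$.
Apply (i) and descending induction on $i$.

(iii) If $r_{i-1} \in S$, then $s_i' = r_{i-1} y$ for some $y$. So
$s_i = y r_i$ and $r_i \in S$. By induction,
$(s_1' \cdots s_{i-1}')^{-1} sg = r_{i-1} s_i s_{i+1} \cdots$, and by (i) the
image of this element under $H$ is $s_i'$.

(iv), (v) In (iii) we have $(sg)^{[i]} r_i = s g^{[i]}$ and
$r_i \preceq s_{i+1}'$. Hence
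$$(sg)^{[i]} \ \preceq \ s g^{[i]} \ \preceq \ (sg)^{[i+1]}.$$
The first inequality gives (iv), by induction on the length of a word for $h$.
The second gives (v), by induction on $i$.
\end{proof}

By (ii), $L$ is a regular cross-section. By (iii), a transducer with state set
$S$ computes $\nf(sg)$ from $\nf(g)$. It writes one letter for each letter
read, and at most one further letter at the end. So ${}_sL$ is balanced for
every $s \in \Sigma$.

\begin{theorem}\label{thm_c3}
Let $M$ be a monoid with a finite $C(3)$ presentation.
\begin{itemize}
\item[(i)] If $M$ is left cancellative or right cancellative, then it has a
finite complete rewriting system in which all left-hand sides have length two
and all right-hand sides have length at most two.
\item[(ii)] If $M$ is right cancellative, then it is automatic.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose $M$ is left cancellative. For each pair $s,t \in \Sigma$ with
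$H(st) \neq s$, write $st = H(st) t'$ in $M$. As in Lemma~\ref{lem_nf}(iii),
$t' \in S$. Take the rule which replaces the two letters $s, t$ by $H(st), t'$,
omitting $t'$ if it is $1$.

Extend $\preceq$ to a total order on $\Sigma$. Since $s$ properly divides
$H(st)$, each application of a rule either shortens a word, or preserves its
length and increases it lexicographically. So the system terminates. The rules
hold in $M$, and by Lemma~\ref{lem_nf}(ii) the irreducible words form the
cross-section $L$. Hence this is a finite complete rewriting system for $M$.

If $M$ is right cancellative, we apply this section to the reversed
presentation, which also satisfies $C(3)$, and then reverse all words. This
gives a finite complete rewriting system for $M$. It also gives a regular
cross-section whose right multiplication relations are balanced, so $M$ is
automatic by Proposition~\ref{prop_balanced}.
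\end{proof}

\section{Biautomatic Structures for Cancellative $C(3)$ Monoids}\label{sec_canc}

We keep the hypotheses and notation of Section~\ref{sec_c3}, and assume also
that \textit{the two sides of each relation end with different letters}. By
Lemma~\ref{lem_cancel} and its dual, these conditions together say that $M$ is
cancellative. Our aim is to show that right multiplication is balanced on the
same cross-section $L$.

If a relation word consists of a single letter, that letter occurs nowhere else
in the relations. Deleting the letter and its relation changes neither $M$ nor
our hypotheses. So we may assume that every letter of $A$ is alone in its
class.

The next lemma describes how an element can acquire a new first letter when it
is multiplied on the right by a generator.

\begin{lemma}\label{lem_ladder}
Let $k \in M \setminus \{1\}$ and $a \in A$, and suppose some letter divides
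$ka$ but not $k$. Then there are $n \geq 1$, relation words $R_j = b_j \rho_j$
for $1 \leq j \leq n$, and words $t_2, \dots, t_n$ with the following
properties.
\begin{itemize}
\item[(i)] The words $b_j$ and $\rho_j$ are non-empty, $k = b_1 \cdots b_n$ and
$\rho_n = a$.
\item[(ii)] For $j \geq 2$, the word $\rho_{j-1}$ is a piece and
$\ol{R_j} = \rho_{j-1} t_j$.
\item[(iii)] $b_1 \cdots b_j \rho_j \equiv R_1 t_2 \cdots t_j$ for each $j$.
\item[(iv)] The normal form of $t_2 \cdots t_n$ has letters $t_2, \dots, t_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x$ be a letter which divides $ka$ but not $k$. Every first letter of $k$
is a first letter of $ka$. So by Lemma~\ref{lem_split}(i), $ka$ is split and
$k$ is not. Let $R_1$ be the relation word which divides $ka$ and begins with
the first letter of $k$. Then $\ol{R_1}$ begins with $x$.

Let $b_1$ be the longest prefix of $R_1$ which divides $k$, and write
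$R_1 = b_1 \rho_1$ and $k_1 = b_1^{-1}k$. Both $b_1$ and $\rho_1$ are
non-empty, and $\rho_1 \preceq k_1 a$. If $k_1 = 1$, then $\rho_1 = a$ and we
stop.

Otherwise the first letter of $\rho_1$ divides $k_1 a$ but not $k_1$, and we
repeat the construction with $k_1$ and this letter. We find that $k_1 a$ is
split, and obtain $R_2$ such that $\ol{R_2}$ has the same first letter as
$\rho_1$. By Lemma~\ref{lem_split}(ii), $\rho_1$ is a piece, and by
Lemma~\ref{lem_split}(iii) it is a prefix of $\ol{R_2}$. The process stops,
because the words representing $k$ have bounded length. This proves (i) and
(ii). Since $b_j \rho_j \equiv \rho_{j-1} t_j$, (iii) follows by induction.

For (iv), note that each $t_j$ is a proper suffix of $\ol{R_j}$ and, by (P3),
is not a piece. We claim that the word $t_2 \cdots t_n$ contains no relation
word $E$. By (P3), $E$ cannot lie within one $t_j$. By (P2), it cannot contain
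a whole $t_j$ followed by further letters. So $E = yz$, where $y$ is a
non-empty suffix of some $t_{j-1}$ and $z$ is a non-empty prefix of $t_j$. By
(P2), $y$ is a piece, so $z$ is not. Now (P1) gives $E = \ol{R_j}$ and
$y = \rho_{j-1}$. Thus $\rho_{j-1}$ is a suffix of both $R_{j-1}$ and
$\ol{R_{j-1}}$, contrary to our hypothesis on last letters. This proves the
claim.

Each word $t_j \cdots t_n$ is therefore alone in its class, and its image under
$H$ is its longest prefix in $B$. By (P2), this prefix is $t_j$.
\end{proof}

\begin{proposition}\label{prop_differences}
There is a finite set $\Delta \subseteq M$ such that
$(ga)^{[i]} \in g^{[i]} \Delta$ for all $g \in M$, $a \in A$ and $i \geq 0$.
\end{proposition}
\begin{proof}
Let $\ell \geq 1$ bound the lengths of the relation words. Let $\Delta$ be the
set of all $d \in M$ such that $MdM$ contains an element represented by a word
of length at most $5\ell$. This set is finite by Theorem~\ref{thm_known}(i). By
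Lemma~\ref{lem_nf}(v) we may write $(ga)^{[i]} = g^{[i]} d_i$, and we must show
that $d_i \in \Delta$.

Since $g \neq ga$, the sequences of $g$ and $ga$ differ at some term. Before
that term we have $d_i = 1$. Cancelling the common initial terms, we may assume
that $H(g) \neq H(ga)$, so that $H(ga)$ does not divide $g$. The element
$H(ga)$ is represented by a product of at most two words of $B$. Let $\pi$ be
the longest prefix of this product which divides $g$, and put
$k = \pi^{-1} g$. Then $|\pi| < 2\ell$, and $\pi$ is a product of two elements
of $S$. The letter following $\pi$ in the product divides $ka$ but not $k$.

If $k = 1$, then $ga = \pi a$ and every $d_i$ lies in $\Delta$. Otherwise apply
Lemma~\ref{lem_ladder}, and put $b_j = \epsilon$ and $\rho_j = a$ for $j > n$.
We have $ga = \pi R_1 t_2 \cdots t_n$. So Lemma~\ref{lem_nf}(iv) and
Lemma~\ref{lem_ladder}(iii) and (iv) give
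$$(ga)^{[i]} \ \preceq \ \pi R_1 (t_2 \cdots t_n)^{[i]} \ = \ \pi b_1 \cdots b_{i+1} \rho_{i+1}.$$
This shows that $d_0, d_1 \in \Delta$. For $i \geq 2$, the element
$\pi b_1 \cdots b_{i-2}$ is a product of $i$ elements of $S$ and divides $g$.
Hence
$$\pi b_1 \cdots b_{i-2} \ \preceq \ g^{[i]} \ \preceq \ (ga)^{[i]} \ \preceq \ \pi b_1 \cdots b_{i+1} \rho_{i+1}.$$
Cancelling on the left, we see that $b_{i-1} b_i b_{i+1} \rho_{i+1}$ lies in
$M d_i M$, and so $d_i \in \Delta$.
\end{proof}

\begin{theorem}\label{thm_canc}
Every cancellative monoid with a finite $C(3)$ presentation is biautomatic.
\end{theorem}
\begin{proof}
We know that the relations ${}_sL$ are balanced, so by
Proposition~\ref{prop_balanced} it is enough to consider $L_a$ for $a \in A$.

Form a transducer with state set $\Delta$, initial state $1$ and terminal state
$a$. For $s, t \in \Sigma \cup \{\epsilon\}$ it has an edge from $d$ to $d'$
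labelled $(s,t)$ whenever $dt = sd'$ in $M$. If it accepts $(u,v)$, then $ua$
and $v$ are equal in $M$. Conversely, by Proposition~\ref{prop_differences} it
accepts $(\nf(g), \nf(ga))$ along the path through the states
$d_i = (g^{[i]})^{-1}(ga)^{[i]}$. So $L_a$ is the intersection of a rational
relation with $L \times L$, and is rational.

By Lemma~\ref{lem_nf}(v) we have $|\nf(ga)| \leq |\nf(g)| + 1$. For
$i = |\nf(ga)|$, the element $\bigl((g^{[i]})^{-1} g\bigr) a = d_i$ lies in
$\Delta$. This leaves finitely many possibilities for $(g^{[i]})^{-1}g$, so
$|\nf(g)| - i$ is bounded above. Hence $L_a$ is balanced.
\end{proof}

\section{A Monoid with No Finite Complete Rewriting System}\label{sec_example}

Automatic monoids without finite complete rewriting systems were constructed by
Otto, Sattler-Klein and Madlener \cite{Otto98}, and biautomatic ones by Cain,
Gray and Malheiro \cite{Cain17}. Here we show that no small overlap condition
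excludes this behaviour. In particular, Theorem~\ref{thm_c3}(i) is false without
its cancellativity hypothesis.

\begin{theorem}\label{thm_example}
The presentation
$$\langle \, a,b,c,d,p,s,t \mid sp = pt, \ ap = pcp, \ pb = pdp \, \rangle$$
satisfies $C(n)$ for every $n$. The monoid $M$ which it presents has no finite
complete rewriting system.
\end{theorem}
\begin{proof}
The only non-empty piece is $p$, so no relation word is a product of pieces.

Suppose $M$ has a finite complete rewriting system over an alphabet $\Gamma$.
Let $I$ be its set of irreducible words, and let $K \geq 1$ bound the lengths
of its left-hand sides. A word lies in $I$ if and only if all its factors of
length at most $K$ do. This has two consequences.
\begin{itemize}
\item[(1)] If $xy, yz \in I$ and $|y| \geq K$, then $xyz \in I$.
\item[(2)] Given a word in $I$ and a factor of it of length at least
$|\Gamma|^K + K$, we can write the word as $\alpha \omega \beta$, with $\omega$
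non-empty and inside the given factor, so that $\alpha \omega^q \beta \in I$
for all $q \geq 1$.
\end{itemize}
For (2), choose $\omega$ so that $\omega\beta$ and $\beta$ have the same first
$K$ letters. Then every factor of $\alpha\omega^q\beta$ of length at most $K$
is a factor of $\alpha\omega\beta$.

Choose a morphism $h$ taking each letter of $\Gamma$ to a word in the original
generators which represents the same element. A letter which occurs in an
irreducible word does not represent $1$, so its image is non-empty.

The class of $s^n p$ consists of the words $s^i p t^j$ with $i + j = n$. Take
$n$ large, and let $W \in I$ represent $s^n p$, say $h(W) = s^i p t^j$. The
relations are preserved by reversing words and exchanging $a$ with $b$, $c$
with $d$, and $s$ with $t$. Reversing the rewriting system if necessary, we may
therefore assume that $i \geq n/2$. Then $W$ has a long prefix whose letters
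map to powers of $s$. Applying (2) to this prefix and discarding $\alpha$, we
obtain $m \geq 1$ and words $\omega$ and $\beta$ such that
\begin{equation}\label{eq_tail}
\omega^q \beta \in I \text{ for all } q \geq 1, \qquad h(\omega) = s^m,
\qquad h(\beta) \in s^* p \, t^* .
\end{equation}

For $0 \leq i \leq m$ put $F_i = (pc)^i a^{m+1-i}$. Repeated use of the
relation $ap = pcp$ gives $F_i p \equiv (pc)^{m+1} p$. Since $s^e h(\beta)$ is
equivalent to a word beginning with $p$, it follows that
\begin{equation}\label{eq_merge}
F_i \, s^e h(\beta) \equiv F_j \, s^e h(\beta) \quad \text{for all } i, j \text{ and all } e \geq 0.
\end{equation}

Next consider a product of blocks $a$ and $pc$, followed by a power of $s$. The
only possible step changes a block from $a$ to $pc$, or back, when the
following block is $pc$. So the last block $pc$, if there is one, and
everything after it are never changed. Hence the words equivalent to $F_i s^e$
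have the form $F s^e$, where $F \equiv F_i$ and $F$ does not contain $s$.
Moreover,
\begin{equation}\label{eq_distinct}
F_i s^e \not\equiv F_j s^e \quad \text{for } i \neq j .
\end{equation}

For large $e$, the irreducible word representing $F_i s^e$ thus has a long
suffix whose letters map to powers of $s$. Applying (2) to this suffix gives
words $\alpha_i$ and $\omega_i$ and integers $e_i \geq 0$ and $m_i \geq 1$ with
$$\alpha_i \omega_i^q \in I \text{ for all } q \geq 1, \qquad
h(\alpha_i) \equiv F_i s^{e_i}, \qquad h(\omega_i) = s^{m_i}.$$
The words $\omega_i^{m}$ and $\omega^{m_i}$ are irreducible and represent the
same element, so they are equal. Hence $\alpha_i \omega^q \in I$ for all $q$.

There are $m+1$ indices $i$, so two of them, say $i \neq j$, have $e_i$ and
$e_j$ congruent modulo $m$. Choose $q, q' \geq K$ with $e_i + qm = e_j + q'm$,
and call this number $e$. By (1) and \eqref{eq_tail}, the words
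$\alpha_i \omega^q \beta$ and $\alpha_j \omega^{q'} \beta$ are irreducible. By
\eqref{eq_merge} they represent the same element, so they are the same word.
Deleting $\beta$ and applying $h$ gives $F_i s^e \equiv F_j s^e$, which
contradicts \eqref{eq_distinct}.
\end{proof}

\section{Consequences}\label{sec_consequences}

A $C(3)$ presentation has no empty relation word, so it also presents a
semigroup, namely $M \setminus \{1\}$. In the cross-sections constructed above,
the identity is represented by the empty word and no letter represents it.
Removing the empty word therefore gives corresponding structures for the
semigroup. Together with the description of cancellativity in
Sections~\ref{sec_c3} and~\ref{sec_canc}, Theorems~\ref{thm_c4}
and~\ref{thm_canc} now answer the questions of Weiss and of Duncan and Gilman.

\begin{corollary}
Every semigroup with a finite presentation satisfying $C(4)$ or $K_3^2$ is
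biautomatic.
\end{corollary}

Fix an alphabet of at least two letters and a number of relations. Kambites
\cite{K_generic} showed that the proportion of presentations which satisfy
$C(4)$ tends to $1$ as the total length of the relations tends to infinity. In
this sense we have the following.

\begin{corollary}
Almost every finite monoid or semigroup presentation defines a biautomatic
monoid or semigroup.
\end{corollary}

Finally, the normal forms of Section~\ref{sec_c3} replace the exhaustive search
of Remmers by a fast algorithm.

\begin{corollary}
Let $M$ be a left cancellative monoid with a finite $C(3)$ presentation. Then
the word problem for $M$, and the problem of deciding whether $v \in uM$ for
given words $u$ and $v$, are solvable in quadratic time. The dual statements
hold if $M$ is right cancellative.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem_nf}(iii), multiplying a normal form on the left by an element
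of $S$ takes one pass and adds at most one letter. So the normal form of a word
of length $n$ is found in $n$ passes, each of length at most $n$. This solves
the word problem.

A letter $x$ divides $g$ if and only if it divides $H(g)$. In that case
$x^{-1}H(g) \in S$, so $\nf(x^{-1}g)$ is obtained in one pass, by deleting the
first letter of $\nf(g)$ and multiplying on the left by $x^{-1}H(g)$. It is no
longer than $\nf(g)$. Starting from $\nf(v)$ and treating the letters of $u$ in
turn decides whether $v \in uM$.
\end{proof}

\end{document}
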